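\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Equilibrium fluctuations along single trajectories of Hertz chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uncompressed 1D chains of $N$ grains between fixed walls, with a Hertz contact potential of exponent $n>2$. Simulations indicate that the kinetic energy along one trajectory fluctuates as it does in the microcanonical ensemble. Here we prove this for typical initial states, without any ergodic hypothesis. Outside a fraction $C\exp(-cN^{1/7})$ of the energy surface, a single trajectory yields, to any fixed accuracy, the equilibrium distribution of the fluctuations and the specific heat $(n+2)k_B/(2n)$. The observation time needed for a given accuracy and confidence does not grow with $N$, and the grain masses are arbitrary within fixed bounds. We also give the exact finite-$N$ distribution functions and specific heat.
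\end{abstract}

\maketitle

Chains of elastic grains held between two walls are a standard example of a strongly nonlinear many-body system~\cite{Nesterenko,Sen2008}. Whether they obey equilibrium statistical mechanics has so far been decided by simulation: one follows a single trajectory, records the kinetic energy $K$, and converts its variance into a specific heat. In this paper we prove that, in long chains, this measurement returns the equilibrium value for all but a stretched-exponentially small fraction of initial states. The same is true of the whole distribution of the fluctuations.

An impulse applied to an uncompressed chain forms a solitary wave, which breaks up over repeated collisions. The resulting state shows large kinetic energy fluctuations and was named quasi-equilibrium~\cite{Sen2004,Sen2008,Han}. In longer simulations with $N\le100$, Przedborski, Sen, and Harroun~\cite{PSH} found that the fluctuations settle at the equilibrium level, and they proposed approximate distribution functions. They later found the same behaviour in heterogeneous chains~\cite{PSHhet}. In these studies ergodicity was assumed~\cite{PSHlong} or tested statistically~\cite{PSHhet}. We know of no proof of it, and some other systems of softly repelling particles are non-ergodic for every $N$~\cite{RKT}.

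The classical way to avoid ergodicity is Khinchin's~\cite{Khinchin,Mazur,Lucente}. An observable such as $K/N$ is nearly constant on the energy surface, so its time average is nearly always correct, whatever the dynamics. This argument does not apply to the specific heat, because the squared fluctuation $\delta K^2/N$ varies over the energy surface by as much as its mean. If $K$ oscillated forever with an amplitude set by the initial state, each trajectory would have its own specific heat. Some dynamical information is therefore needed. The closest results we know that use such information concern harmonic systems, where the motion is explicit~\cite{Montroll,Johnson,Baldovin}.

We obtain this information from the homogeneity of the Hertz potential. A segment that happens to be hotter than average also runs faster, so thermal fluctuations dephase the segments of the chain. A localized virial identity controls the slow fluctuations that escape this dephasing. The idea that local fluctuations destroy collective oscillations is known from noisy extended systems~\cite{Bennett}, and our use of dilations to obtain decay is in the spirit of Mourre's method~\cite{Mourre}. To show that segments are nearly independent, we adapt the propagation estimates of Refs.~\cite{Marchioro,Butta}.

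The chains have $N$ grains with masses $m_i\in[m_-,m_+]$, where $m_->0$. At rest, the grains just touch each other and the walls. Let $q_i$ be the displacements, with $q_0=q_{N+1}=0$, and let $p_i=m_iv_i$ be the momenta. The overlaps $r_i=q_i-q_{i+1}$ satisfy $\sum_{i=0}^Nr_i=0$, and
\begin{equation}
H=K+U=\sum_{i=1}^N\frac{p_i^2}{2m_i}+\sum_{i=0}^Na_i(r_i)_+^n .
\label{H}
\end{equation}
Here $(r)_+=\max(r,0)$ and $n>2$, with $n=5/2$ for spheres. The contact constants are $a_0=a_N=a_w>0$ at the walls and $a_i=a>0$ elsewhere. With $F_i=na_i(r_i)_+^{n-1}$, the equations of motion are
\begin{equation}
\dot r_i=v_i-v_{i+1},\qquad \dot p_i=F_{i-1}-F_i .
\label{eom}
\end{equation}
The dilation $\Lambda_s(r,p)=(e^{s/n}r,e^{s/2}p)$ multiplies $K$ and $U$ by $e^s$. If $z(t)$ solves Eq.~(\ref{eom}), then so does
\begin{equation}
\Lambda_s z(e^{\kappa s}t),\qquad \kappa=\frac12-\frac1n>0 .
\label{sim}
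\end{equation}
We write $\mu$ for the microcanonical measure at energy $E$ and $\langle\cdot\rangle$ for its averages, and we set $k_B=1$.

The equilibrium distributions follow from a scaling argument that is familiar for homogeneous Hamiltonians~\cite{Adib}. The set $\{U\le u\}$ is bounded because the overlaps sum to zero, and its volume is proportional to $u^{N/n}$. Under the canonical measure $\nu\propto e^{-H}dq\,dp$, the grain kinetic energies $K_i$ and the potential energy $U$ are thus independent gamma variables, of shapes $1/2$ and $N/n$. Their sum $H$ is a gamma variable of shape
\[
\alpha=\frac{n+2}{2n}\,N .
\]
Conditioning on $H=E$ gives beta distributions,
\begin{equation}
\frac KE\sim\mathrm B\Big(\frac N2,\frac Nn\Big),\qquad
\frac{K_i}E\sim\mathrm B\Big(\frac12,\alpha-\frac12\Big),
\label{beta}
\end{equation}
and $\mathrm{pdf}(v_i)\propto(1-m_iv_i^2/2E)^{\alpha-3/2}$. These laws are exact for every $N$. They replace the empirical gamma law for $K$ in Ref.~\cite{PSH}, and they move the cutoff of $K_i$ from $\langle K\rangle$ to $E$. In particular $\langle K\rangle=nE/(n+2)$, and the variance $\sigma^2$ of $K$ obeys
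\begin{equation}
\frac{\sigma^2}{\langle K\rangle^2}=\frac{4}{(n+2)N+2n}.
\label{var}
\end{equation}
The standardized fluctuation $X=(K-\langle K\rangle)/\sigma$ has a bounded fourth moment and tends to a unit Gaussian as $N\to\infty$.

The specific heat per grain is measured either with the large-$N$ relation of Lebowitz, Percus, and Verlet~\cite{LPV} or with the exact microcanonical formula~\cite{Rugh}:
\begin{align}
C_V&\simeq\Big(2-N\,\frac{\langle K^2\rangle-\langle K\rangle^2}{\langle K\rangle^2}\Big)^{-1},
\label{LPV}\\
C_V&=\frac1N\Big(1-\frac{(N-4)\langle K^{-2}\rangle}{(N-2)\langle K^{-1}\rangle^2}\Big)^{-1}.
\label{Rugh}
\end{align}
For $N>4$, Eq.~(\ref{beta}) shows that the fraction inside the bracket of Eq.~(\ref{Rugh}) equals $(\alpha-2)/(\alpha-1)$. Hence
\begin{equation}
C_V=\frac{n+2}{2n}-\frac1N .
\label{CV}
\end{equation}
The estimate of Ref.~\cite{PSH} has the leading correction $-(n+6)/(nN)$, which for spheres is $3.4$ times too large.

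We now turn to single trajectories, and write $[A]_T=T^{-1}\int_0^TA(t)\,dt$. By Eq.~(\ref{sim}) we may fix $E=\alpha$, which corresponds to unit temperature. At other energies all times are multiplied by $(E/\alpha)^{-\kappa}$. Below, $c$ and $C$ are positive constants that depend only on $n,a,a_w,m_\pm$ and may change from line to line. Our main result is the following.

\emph{Let $\tau\ge1$, $S=\min(\tau^{1/4},N^{1/7})$, and $S^{-1/3}\le\epsilon\le1$. Let $\phi(x)=x^2$, or let $\phi$ be any function with $|\phi'|,|\phi''|\le1$. Then}
\begin{equation}
\mu\Big(\sup_{T\ge\tau}\big|[\phi(X)]_T-\langle\phi(X)\rangle\big|>\epsilon\Big)
\le Ce^{-c\epsilon^2S}.
\label{main}
\end{equation}

To prove this we replace the chain by independent rings, show that each ring dephases, add up the rings, and then return to the energy surface. We may take $S$ large, since otherwise the bound is trivial, and we may take $\phi(0)=0$. It suffices to treat $S^{-2/5}\le\epsilon\le1$ with the deviation $\epsilon$ replaced by $C\epsilon$. Call an event \emph{negligible} if its probability is at most $Ce^{-c\epsilon^2S}$. Because $\epsilon^2S\ge S^{1/5}$, extra factors polynomial in $S$ do not affect this property.

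We use a time window $\theta$ and three lengths,
\begin{align*}
\theta&=S^{7/2},& L&=\lceil C_1\theta S^\kappa\rceil,\\
M&=\lfloor S^{5-1/n}\rfloor,& D&=\lfloor N/S\rfloor,
\end{align*}
where the constant $C_1$ is fixed below. They satisfy $S\le L\le M\le D$ and
\begin{equation}
\frac LM\le\frac CS,\qquad
\max\Big(\frac{\sqrt M}{\theta},\sqrt{\frac MN}\Big)\le S^{-1-1/(2n)} .
\label{scales}
\end{equation}

First we remove the constraint on the overlaps. Let $\pi$ be the product measure with density proportional to $\exp(-H+P\sum_ir_i)$, in which all $r_i$ and $p_i$ are independent. The mean of a grain--grain overlap increases continuously from $-\infty$ to $\infty$ as $P$ runs over $(0,\infty)$. We choose $P$ so that this mean is zero. Expectations $\EE$ and $L^k$ norms $\|\cdot\|_k$ refer to $\pi$ unless stated otherwise.

The measure $\nu$ is $\pi$ conditioned on $\sum_ir_i=0$. For any collection of variables that leaves out $k\ge3$ of the overlaps, the marginals obey
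\begin{equation}
\nu\le C\sqrt{N/k}\;\pi .
\label{marg}
\end{equation}
Indeed, their ratio is a value of the density of the sum of the omitted overlaps, divided by the density of the full sum at zero. For identically distributed independent variables with zero mean, finite variance, and bounded density, the density of the normalized sum converges uniformly to a Gaussian~\cite{Petrov}. The numerator is therefore at most $C/\sqrt k$, and the denominator is at least $c/\sqrt N$. Convolution with the two wall overlaps preserves both bounds.

Put $f_i=F_i-P$ and $w_i=p_iv_i-r_if_i$, with $p_0=0$. For the chain, $\sum_{i=0}^Nw_i=2K-nU$, so that on the energy surface
\begin{equation}
X=\frac1{(n+2)\sigma}\sum_{i=0}^Nw_i .
\label{Xw}
\end{equation}
Here $c\sqrt N\le\sigma\le C\sqrt N$. We use Eq.~(\ref{Xw}), with the same number $\sigma$, to define $X$ at other energies. Integration by parts gives $\EE f_i=0$ and $\EE r_if_i=1$. The $w_i$ are thus centred for $i\ge1$. They are also independent with exponential tails, so Bernstein's inequality gives
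\begin{equation}
\Big\|\sum_{i\in A}w_i\Big\|_k\le C\big(\sqrt{k|A|}+k\big)
\label{Bern}
\end{equation}
for every set $A$ of sites and every $k\ge2$.

Next we bound the speed at which influence travels. An interval of sites $(r_i,p_i)$ within $\{1,\dots,N-1\}$ can be evolved by itself as a \emph{ring}, by reading the indices in Eq.~(\ref{eom}) cyclically. This flow conserves phase volume, the energy of the ring, and the sum of its overlaps. It therefore exists for all times and preserves $\pi$.

Consider two flows, each a ring or the true chain, that start from the same random data. Suppose that both contain the sites $|j-i|\le d$, where $d\ge L$, and that these sites lie in $\{1,\dots,N-1\}$. Suppose also that, in both flows and at every time, the law of any three neighbouring sites is at most $C\pi$. Marking the second flow by a prime, and taking the norm with respect to the law of the data, we claim that
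\begin{equation}
\|w_i(t)-w_i'(t)\|_2\le Ce^{-cSd/L},\qquad 0\le t\le\theta .
\label{cone}
\end{equation}

To see this, let $u=Sd/L$, so that $S\le u\le d$ and $d\theta\le Cu^8$. Let $y_j=p_j^2+(r_j)_+^n+|r_j|$. Then
\[
\sup_{t\le\theta}e^{cy_j(t)}\le e^{cy_j(0)}+c\int_0^\theta|\dot y_j|\,e^{cy_j}dt ,
\]
and for small $c$ the right side has mean at most $C\theta$. Hence, outside an event of probability $Cd\theta e^{-cu}$, both flows have $y_j\le u$ for all $|j-i|\le d$ and $t\le\theta$. In that case $|F_j-F_j'|\le Cu^{2\kappa}|r_j-r_j'|$. By Eq.~(\ref{eom}), the quantities
\[
\delta_k(t)=\max_{|j-i|\le k}\big(|p_j-p_j'|+u^\kappa|r_j-r_j'|\big)
\]
then satisfy $\delta_k(t)\le C_0u^\kappa\int_0^t\delta_{k+1}$ for $k<d$, where $C_0$ depends only on $n,a,m_-$. Also $\delta_d\le4u^2$. We fix $C_1=e^2C_0$, so that $e^2C_0u^\kappa\theta\le L(d/L)^\kappa\le d$. Iteration gives
\[
\delta_0\le4u^2\,\frac{(C_0u^\kappa\theta)^d}{d!}\le4u^2e^{-d},
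\]
and $|w_i-w_i'|\le Cu\,\delta_0$. On the excluded event we use the Cauchy--Schwarz inequality and the bounded fourth moments of $w_i$ and $w_i'$. This proves Eq.~(\ref{cone}).

We can now cut the chain. Place as many adjacent blocks of $M$ sites as will fit in $[2D,N-2D]$. Evolve each block $b$ as a ring, starting from the data of the true chain, and call the resulting values $\tilde w_i(t)$. Define
\[
X_b=\frac1{(n+2)\sigma}\sum_{i\in b}\tilde w_i,\qquad \tilde X=\sum_bX_b .
\]
For a function $y$ of time, write $|y|_\theta=[y^2]_\theta^{1/2}$. We show that
\begin{equation}
|X-\tilde X|_\theta\le3\epsilon
\label{cut}
\end{equation}
outside a $\nu$-negligible event.

Let $I$ be the set of sites $i$ for which $[i-L,i+L]$ lies in one block. By Eq.~(\ref{scales}), at most $CN/S$ sites are outside $I$. Their contribution to $X$ is stationary under $\nu$, and their contribution to $\tilde X$ is stationary under $\pi$. Let $Y$ be either contribution. Jensen's inequality and Eqs.~(\ref{marg}) and~(\ref{Bern}) give
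\[
\EE_\nu|Y|_\theta^k\le C\sqrt S\,\big(C\sqrt{k/S}\big)^k,\qquad 2\le k\le S .
\]
Markov's inequality with $k=c\epsilon^2S$ shows that the event $|Y|_\theta>\epsilon$ is negligible.

For $i\in I$, let $w_i^{(d)}$ be computed in the ring $[i-d,i+d]$, and write
\begin{multline*}
w_i-\tilde w_i=\big(w_i-w_i^{(D)}\big)+\sum_{d=L}^{D-1}\big(w_i^{(d+1)}-w_i^{(d)}\big)\\
+\big(w_i^{(L)}-\tilde w_i\big).
\end{multline*}
Equation~(\ref{cone}) applies to the first bracket under $\nu$. Its hypothesis follows from Eq.~(\ref{marg}), because the chain preserves $\nu$, while the ring preserves $\pi$ and has fewer than $N/2$ sites.

The other brackets involve only sites in $[D,N-D]$, where $\nu\le C\sqrt S\,\pi$. Under $\pi$, each has mean zero and obeys Eq.~(\ref{cone}). Each is also independent of the corresponding bracket at any site more than $2d+M$ away, with $d=L$ for the last bracket. For $t\le\theta$, the $L^2(\nu)$ norm of $\sum_{i\in I}(w_i-\tilde w_i)$ is therefore at most
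\[
CNe^{-cSD/L}+CS^{1/4}\sum_{d\ge L}\sqrt{N(d+M)}\,e^{-cSd/L}.
\]
Since $SD/L\ge cN^{3/7}$, this is at most $C\sqrt Ne^{-cS}$. Averaging the square over $t$ and using Chebyshev's inequality completes the proof of Eq.~(\ref{cut}).

The dephasing takes place within each ring. Fix one block and let $W=\sum_iw_i$, $R=\sum_ir_i$, and $H$ refer to that ring. For an integer $1\le\ell<M$, define
\begin{align*}
G&=\sum_i\sum_{k=0}^{\ell-1}\Big(1-\frac k\ell\Big)p_ir_{i+k},\\
Z&=\frac1\ell\sum_i\sum_{k=1}^{\ell}\big(p_iv_{i+k}-f_ir_{i+k}\big).
\end{align*}
Equation~(\ref{eom}) and summation by parts give the localized virial identity
\begin{equation}
W=\dot G+Z .
\label{virial}
\end{equation}
The two terms satisfy
\begin{equation}
\|G\|_4^2\le CM\ell,\qquad \|Z\|_4^2\le CM/\ell .
\label{GZ}
\end{equation}
For this, note that $p_i$, $f_i$, and $r_i$ are all centred; the last fact is where the absence of precompression enters. Burkholder's inequality~\cite{Burkholder} implies $\|\sum_j\xi_j\|_4^2\le C\sum_j\|\xi_j\|_4^2$ for martingale differences $\xi_j$. Used twice, it bounds the squared norm of a form $\sum_{i<j}c_{ij}x_iy_j$ in these variables by $C\sum c_{ij}^2$, and likewise for $i>j$. The remaining terms $p_ir_i$ in $G$ are independent and centred.

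For $A=G$ or $A=Z$, let $\Gamma_A(t)=\EE[G(t)A(0)]$. With $g=1/2+1/n$,
\[
G\circ\Lambda_s=e^{gs}G,\qquad Z\circ\Lambda_s=e^sZ+(e^{s/n}-e^s)PR .
\]
Since $R$ is conserved and $G$ is odd in the momenta, $\EE[G(t)R]=\EE[GR]=0$. Equation~(\ref{sim}) and a change of variables then give
\begin{equation}
e^{\gamma s}\,\Gamma_A(e^{\kappa s}t)=\EE[G(t)A(0)\rho_s],
\label{dil}
\end{equation}
where $\gamma=2g$ for $A=G$, $\gamma=g+1$ for $A=Z$, and
\[
\ln\rho_s=(1-e^{-s})H-(1-e^{-s/n})PR-gMs .
\]
At $s=0$, the first derivative of $\rho_s$ is $\Sigma=H-PR/n-gM$, a sum of $M$ independent centred terms. The second derivative is $\Sigma^2-H+PR/n^2$. Their $L^2$ norms are at most $C\sqrt M$ and $CM$. On the left of Eq.~(\ref{dil}), each $s$ derivative acts as $\gamma+\kappa t\,\partial_t$. Because $\kappa>0$, H\"older's inequality yields
\begin{equation}
\big|t^k\,\Gamma_A^{(k)}(t)\big|\le CM^{k/2}\|G\|_4\|A\|_4
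\label{deriv}
\end{equation}
for $k=0,1,2$ and all real $t$.

By Eq.~(\ref{virial}) and stationarity,
\begin{multline*}
\EE[W(t)W(0)]=-\Gamma_G''(t)+\Gamma_Z'(t)+\Gamma_Z'(-t)\\+\EE[Z(t)Z(0)] .
\end{multline*}
For $t>0$, Eqs.~(\ref{GZ}) and~(\ref{deriv}) bound this in absolute value by $C(M^2\ell/t^2+M^{3/2}/t+M/\ell)$. When $\sqrt M\le t\le\theta$ we choose $\ell=\lceil t/\sqrt M\rceil<M$ and obtain $CM^{3/2}/t$. For shorter times we use $\|W\|_2^2\le CM$. Hence, for every deterministic function $h$ with $|h|_\theta\le1$,
\begin{align}
\EE\big([hX_b]_\theta^2\big)&\le\frac2\theta\int_0^\theta\big|\EE[X_b(t)X_b(0)]\big|\,dt\nonumber\\
&\le\frac{CM^{3/2}\ln\theta}{N\theta}\le\frac{CM}{NS}.
\label{weak}
\end{align}
The first step uses $2|h(t)h(t')|\le h(t)^2+h(t')^2$, and the last uses Eq.~(\ref{scales}). Thus no fixed waveform carries more than a fraction $C/S$ of the variance of a ring.

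We next add up the rings, which are independent under $\pi$. Set $\Psi(y)=(1+|y|_\theta^2)^{1/2}$ if $\phi=x^2$, and $\Psi(y)=[\phi(y)]_\theta$ otherwise. In both cases $\Psi$ is 1-Lipschitz, and Taylor's theorem gives
\[
\big|\Psi(y+x)-\Psi(y)-[h_yx]_\theta\big|\le\tfrac12|x|_\theta^2,\qquad |h_y|_\theta\le1,
\]
with $h_y=y/\Psi(y)$ or $h_y=\phi'(y)$. Let $\EE_b$ denote expectation conditional on the data in blocks $1,\dots,b$, and put
\[
\xi_b=\EE_b\big[\Psi(\tilde X)-\Psi(\tilde X-X_b)\big],\qquad \psi=\EE\Psi(\tilde X).
\]
Then $|\psi|\le C$, and by independence
\[
\Psi(\tilde X)-\psi=\sum_b(\xi_b-\EE_{b-1}\xi_b).
\]
Moreover $|\xi_b|\le|X_b|_\theta$, and $\xi_b$ differs from $[h_bX_b]_\theta$ by at most $|X_b|_\theta^2/2$. Here $h_b=\EE_b\,h_{\tilde X-X_b}$ depends only on earlier blocks, and $|h_b|_\theta\le1$.

Let $\beta=\sqrt{M/N}$. Equation~(\ref{Bern}), stationarity, and Jensen's inequality give $\EE\exp(c|X_b|_\theta/\beta)\le C$. We split according to whether $|X_b|_\theta\le1/S$, and use Eq.~(\ref{weak}) on that part. Since $\beta S\le S^{-1/(2n)}$,
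\[
\EE_{b-1}\big[\xi_b^2e^{S|\xi_b|}\big]\le C\beta^2\Big(\frac1S+\beta^2+e^{-c/(\beta S)}\Big)\le\frac{C\beta^2}S .
\]
There are at most $\beta^{-2}$ blocks. Applying $e^x\le1+x+\frac12x^2e^{|x|}$ to each in turn gives
\[
\EE\,e^{\lambda(\Psi(\tilde X)-\psi)}\le e^{C\lambda^2/S},\qquad|\lambda|\le S .
\]
With $\lambda=\pm c\epsilon S$, we find that $|\Psi(\tilde X)-\psi|>\epsilon$ is negligible under $\pi$. By Eq.~(\ref{marg}) it is also negligible under $\nu$. Together with Eq.~(\ref{cut}), this shows that
\begin{equation}
|\Psi(X)-\psi|\le4\epsilon
\label{canon}
\end{equation}
outside a $\nu$-negligible event. We take this event to cover both $x^2$ and the given $\phi$.

It remains to fix the energy and lengthen the window. The measure $\nu$ is a mixture of microcanonical measures. At least half its weight lies on $|H/\alpha-1|\le\sqrt{2/\alpha}$, by Chebyshev's inequality. So there is an energy $e^s\alpha$, with $|s|\le C/\sqrt N$, at which the failure of Eq.~(\ref{canon}) is negligible. The map $\Lambda_{-s}$ carries that microcanonical measure to $\mu$. By Eq.~(\ref{sim}), it replaces $X$ by $e^sX$ and $\theta$ by $\theta'=e^{\kappa s}\theta$ in Eq.~(\ref{canon}). The case $x^2$ gives $[X^2]_{\theta'}\le C$, so removing the factor $e^s$ costs at most $C|s|\le C\epsilon$. We conclude that
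\[
\big|[\phi(X)]_{\theta'}-\chi\big|\le C_2\epsilon
\]
outside a $\mu$-negligible event, for a constant $C_2$. Here $\chi=\psi^2-1$ for $\phi=x^2$, and $\chi=\psi$ otherwise.

Let $Q=(|[\phi(X)]_{\theta'}-\chi|-C_2\epsilon)_+$. The Cauchy--Schwarz inequality and $\langle X^4\rangle\le C$ give $\langle Q\rangle\le Ce^{-c\epsilon^2S}$. By stationarity, $|\langle\phi(X)\rangle-\chi|\le C\epsilon$. The maximal ergodic inequality~\cite{Krengel}, which needs only the invariance of $\mu$, states that
\begin{equation}
\mu\Big(\sup_{k\ge1}\frac1k\sum_{j=0}^{k-1}Q\big(z(j\theta')\big)>\epsilon\Big)\le\frac{\langle Q\rangle}\epsilon .
\label{max}
\end{equation}
Outside a negligible event, $[\phi(X)]_{k\theta'}$ is thus within $C\epsilon$ of $\langle\phi(X)\rangle$ for every integer $k\ge1$. For $k\theta'\le T<(k+1)\theta'$ and any $A\ge0$,
\[
\frac k{k+1}[A]_{k\theta'}\le[A]_T\le\frac{k+1}k[A]_{(k+1)\theta'} .
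\]
We apply this to $A=X^2$ and to $A=1+X^2+\phi(X)$. If $T\ge\tau\ge S^4$, then $1/k\le CS^{-1/2}\le C\epsilon$. This completes the proof of Eq.~(\ref{main}).

Lastly, we compute the specific heat that a simulation measures. Let $C_V(T)$ be the right side of Eq.~(\ref{LPV}) or Eq.~(\ref{Rugh}), with $\langle\cdot\rangle$ replaced by $[\,\cdot\,]_T$. For either choice, and $S^{-1/3}\le\epsilon\le c$,
\begin{equation}
\mu\Big(\sup_{T\ge\tau}\Big|C_V(T)-\frac{n+2}{2n}\Big|>C\epsilon\Big)\le Ce^{-c\epsilon^2S}.
\label{CVT}
\end{equation}
Indeed, Eq.~(\ref{main}) with $\phi=x$ and $\phi=x^2$ gives $|[X]_T|\le\epsilon$ and $|[X^2]_T-1|\le\epsilon$. By Eq.~(\ref{var}), the relative time variance of $K$ is then $(4+O(\epsilon))/((n+2)N)$. This settles the case of Eq.~(\ref{LPV}).

For Eq.~(\ref{Rugh}), put $\eta=\sigma/\langle K\rangle$ and $\hat X=X\langle K\rangle/K$. Then $\langle K\rangle/K=1-\eta\hat X$ and $X-\hat X=\eta X^2\langle K\rangle/K$. This difference is at most $CN^{-1/4}$ where $|X|\le N^{1/8}$. By Eq.~(\ref{beta}), the remaining region contributes at most $C\exp(-cN^{1/4})$ to its mean square. The continuous-time form of Eq.~(\ref{max}) gives $\sup_T[(X-\hat X)^2]_T\le C\epsilon^2$ outside a negligible event. Hence
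\[
\frac{[K^{-2}]_T}{[K^{-1}]_T^2}=1+\frac{4+O(\epsilon)}{(n+2)N},
\]
and Eq.~(\ref{CVT}) follows again.

The histogram of $K$ is controlled in the same way. Fix $\delta>0$ and apply Eq.~(\ref{main}) to finitely many smoothed step functions. For every $x$ and every $T\ge\tau$, the fraction of time with $X\le x$ is then within $\delta$ of the Gaussian distribution function. The exceptions have measure at most $Ce^{-cS}$, where $c$ and $C$ now also depend on $\delta$.

These bounds show that the agreement found in Ref.~\cite{PSH} is a typical property of long Hertz chains, including diatomic and random-mass chains with a common contact constant. For a given accuracy and confidence, one observation time serves for all large $N$. Taking instead $\tau=N^{4/7}$, the states whose long-time variance of $K$ differs from $\sigma^2$ by a fixed percentage occupy at most a fraction $C\exp(-cN^{1/7})$ of the energy surface. A permanent quasi-equilibrium with enlarged fluctuations is confined to that set.

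The same conclusions hold, with probability tending to one, for any initial ensemble whose density relative to $\mu$ is at most $\exp[o(N^{1/7})]$. By Eq.~(\ref{beta}), one may for example condition on an end grain having $o(N^{1/7})$ times the thermal energy, or on an initial fluctuation of $K$ of $o(N^{1/14})$ standard deviations.

Some exceptional states are unavoidable. In a uniform chain, mirror-symmetric motions have half the degrees of freedom and about twice the variance~\cite{PSHlong}. Our result does not decide whether any one prescribed state is exceptional, and this includes the single impulse on a resting chain used in simulations. Nor does it give the time average for an individual grain, or cover $n=2$, where $\kappa$ vanishes. We have not optimized the exponents $1/4$ and $1/7$ or evaluated the constants.

These results also carry Khinchin's approach from averages to fluctuations in a strongly nonlinear system. Since the proof uses no chaotic property of the motion, agreement of the measured specific heat with $(n+2)/(2n)$ in a long chain is expected whether or not that chain is ergodic.

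\end{document}
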